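\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cl}{\stackrel{\mathcal{L}}{\longrightarrow}}

\title[Minimax estimation of the memory parameter]
{Minimax wavelet estimation of the memory parameter for linear processes
with finite or infinite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how accurately the memory parameter of a linear process can be
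estimated when the short-range filter is unknown and the innovations have tail
index $\alpha\in(0,2]$. If the filter has smoothness $\beta$, the innovations
have finite Fisher information and $\alpha(2\beta+1)>2$, the minimax rate is
$a_n^{-2\beta/(2\beta+1)}$, where $a_n=n^{1/\alpha+o(1)}$ is the norming
sequence of the innovations. Under infinite variance this beats the Gaussian
rate $n^{-\beta/(2\beta+1)}$, and it can beat $n^{-1/2}$. For smaller $\alpha$
and symmetric stable innovations, the minimax exponent equals $\beta$. The
estimator correlates ordinary wavelet coefficients with coefficients computed
by a pyramid which is clipped at every level. It does not use the value of
$\alpha$, and requires neither symmetry, a density, invertibility nor
stationarity. With undersmoothing, its studentized error is asymptotically
standard normal, so that one confidence interval covers both finite and
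infinite variance.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X=\{X_t\}_{t\in\Z}$ be a real-valued process and let $B$ be the backshift
operator. A process with infinite variance has no spectral density, so we
define the memory parameter through the linear filter. Fix $\beta>0$, $L>1$,
$D>0$ and an integer $K\ge D+\beta$.

\begin{definition}
Let $\mathcal P$ be the set of pairs $(d,G)$ such that $|d|\le D$ and
$G(z)=\sum_{k\ge0}g_kz^k$ has real coefficients satisfying
\begin{equation}\label{eq:class}
|g_k|\le L(1+k)^{-1-\beta},\qquad |\bar g|\ge 1/L,\quad\text{where }\bar g=G(1).
\end{equation}
The process $X$ is linear with \emph{memory parameter} $d$ and
\emph{short-range filter} $G$ if
\begin{equation}\label{eq:model}
Y_t:=(1-B)^KX_t=(1-B)^{K-d}G(B)\xi_t,\qquad t\in\Z .
\end{equation}
\end{definition}

This covers long, short and negative memory, non-stationary processes and
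polynomial trends of degree less than $K$. When the variance is finite, the
short-range spectral density $f^*$ is proportional to $|G(e^{-i\lambda})|^2$,
and for $\beta<2$ Condition~\eqref{eq:class} gives the usual bound
$f^*(\lambda)-f^*(0)=O(|\lambda|^\beta)$. The next assumption is in force
throughout.

\begin{assumption}\label{A:tail}
The $\xi_t$ are i.i.d.\ and non-degenerate. The function
$\mu_2(x)=\E[\xi_0^2\one(|\xi_0|\le x)]$ is regularly varying at infinity with
index $2-\alpha$, where $\alpha\in(0,2]$ and $\alpha(1+\beta)>1$.
\end{assumption}

The regular variation holds for every law in the domain of attraction of an
$\alpha$-stable law, in particular for every law with finite variance
($\alpha=2$). The inequality $\alpha(1+\beta)>1$ makes the
series~\eqref{eq:model} converge for all $(d,G)\in\mathcal P$. Define $a_n$ by
$n\mu_2(a_n)/a_n^2\to1$. By Karamata's theory
\cite[Sections VIII.9 and XVII.5]{Feller}, for $A>0$ and $0<p<\alpha$,
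\begin{equation}\label{eq:karamata}
a_n=n^{1/\alpha+o(1)},\quad
n\Prob(|\xi_0|>Aa_n)\to\tfrac{2-\alpha}{\alpha}A^{-\alpha},\quad
\E[|\xi_0|^p\one(|\xi_0|>a_n)]\le Ca_n^p/n .
\end{equation}
For the lower bound we add a condition which all stable laws satisfy.

\begin{assumption}\label{A:fisher}
The variable $\xi_0$ has an absolutely continuous density $p_\xi$ with
$\mathcal I=\int (p_\xi')^2/p_\xi<\infty$.
\end{assumption}

We observe $X_{1-K},\dots,X_n$, and hence $Y_1,\dots,Y_n$. Our aim is to find
the best rate at which $d$ can be estimated, and to obtain confidence intervals
that do not depend on the tails.

\begin{theorem}\label{thm:main}
\begin{enumerate}[(i)]
\item Let $\alpha(2\beta+1)>2$. There is an estimator such that
\[
\hat d_n-d=O_\Prob\big(a_n^{-2\beta/(2\beta+1)}\big)
\quad\text{uniformly over }\mathcal P .
\]
Under Assumption~\ref{A:fisher} this rate is optimal: for some $c>0$,
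\begin{equation}\label{eq:minimax}
\liminf_{n\to\infty}\ \inf_{\tilde d_n}\ \sup_{\mathcal P}\
\Prob\big(|\tilde d_n-d|\ge c\,a_n^{-2\beta/(2\beta+1)}\big)\ge1/3 ,
\end{equation}
where the infimum is over all estimators.
\item Let $\alpha(2\beta+1)\le2$ and $\epsilon\in(0,1)$. There is an estimator
with $\hat d_n-d=O_\Prob(n^{-\beta(1-\epsilon)})$ uniformly over $\mathcal P$.
If $\xi_0$ is symmetric $\alpha$-stable, then~\eqref{eq:minimax} holds with the
rate $n^{-\beta(1+\epsilon)}$.
\end{enumerate}
\end{theorem}

For symmetric stable innovations the minimax exponent is therefore
\[
\min\Big\{\beta,\ \frac{2\beta}{\alpha(2\beta+1)}\Big\}
\]
on the whole range $\alpha(1+\beta)>1$. For example, when $\beta=2$ the rate is
$n^{-2/5}$ for Gaussian innovations and $n^{-4/5}$ for Cauchy innovations. The
same estimator is used in (i) and (ii). It depends only on $\beta,D,K$ and
$\epsilon$, and it attains the rate in (i) simultaneously for all laws with
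$(1-\epsilon)\alpha(2\beta+1)>2$. Theorem~\ref{thm:clt} gives its asymptotic
normality. We take $\beta$ as known and do not seek optimal constants.

For Gaussian processes, the minimax rate $n^{-\beta/(2\beta+1)}$ is due to
Giraitis, Robinson and Samarov~\cite{GRS}; see also~\cite{AG,Soulier}. For
linear processes with four moments, asymptotic normality was proved by
Robinson~\cite{Robinson} for the local Whittle estimator and by Roueff and
Taqqu~\cite{RT}, our starting point, for wavelet estimators. Under infinite
variance, Kokoszka and Taqqu~\cite{KT} treated Whittle's estimator in the
parametric FARIMA model, and Stoev and Taqqu~\cite{ST} studied wavelet
estimators for stable FARIMA series. Estimators for linear fractional stable
motion, with rates up to $n^{-1/2}$, are given in~\cite{SPT,PTA,MOP}. To our
knowledge the semi-parametric minimax rate was not known for any $\alpha<2$.

Here is the heuristic behind the rate. The sample contains an innovation of
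size about $a_n$. If $X$ is differenced to the order $d+\delta$ instead of $d$,
this innovation shifts the observations at lags of order $T$ by about
$a_n\delta/T$. A robust location estimator detects shifts of size $T^{-1/2}$,
while the unknown filter can imitate $\delta=T^{-\beta}$. Balancing gives
$T=a_n^{2/(2\beta+1)}$.

That robust scores profit from large regressors is known from the work of
Davis, Knight and Liu~\cite{DKL} on autoregressions. In our setting a single
bounded score is not enough. The filter is unknown, and when $\alpha(1+\beta)<2$
sums of bounded functions of $G(B)\xi$ can fluctuate on a scale larger than
$\sqrt T$; see Surgailis~\cite{Surgailis} for this phenomenon. We restore the
scale $\sqrt T$ by clipping at every level of a Haar pyramid. Robust nonlinear
pyramids were introduced for denoising in~\cite{BDGM,DY}.

Section~\ref{sec:def} defines the clipped coefficients and the estimating
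function. Section~\ref{sec:asym} gives an expansion of this function and a
central limit theorem for the clipped coefficients. The estimator is studied in
Section~\ref{sec:est}, and the lower bounds are proved in
Section~\ref{sec:lower}. Theorem~\ref{thm:main} follows from
Theorems~\ref{thm:rate} and~\ref{thm:lower}.

\section{Definition of the clipped wavelet coefficients of a finite sample}
\label{sec:def}

Fix $\epsilon\in(0,1)$. Choose an \emph{odd} integer $M$ and a number
$\gamma\in(1/2,1)$ such that
\begin{equation}\label{eq:tuning}
\epsilon M\ge K+D+2\beta+3,\qquad
q(1-\epsilon)(\beta+\tfrac12)<1,\quad\text{where }q=\frac{2\gamma}{\gamma+\beta}.
\end{equation}
Any $\gamma$ close enough to $1/2$ will do. Note that $q<2$ and $q(1+\beta)>1$.
Let $\psi(x)=x$ for $|x|\le1$ and $\psi(x)=\sgn(x)(2-1/|x|)$ otherwise. Then
$|\psi|\le2$, and $\psi'(x)=\min(1,x^{-2})$ is Lipschitz.

Let $T$ be a power of two and let $I$ be an interval of $T$ integers. A
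\emph{block} is any of the intervals obtained from $I$ by repeated halving,
including $I$. We write $|b|$ for the length of a block $b$, $b_N(t)$ for the
block of length $N$ containing $t$, and $\|x\|_b=\sum_{t\in b}|x_t|$.

\begin{definition}
Let $\Lambda\ge1$ and $\lambda_b=\Lambda|b|^\gamma$. For $x\in\R^I$ define
recursively
\[
\Psi_b(x)=\lambda_b\,\psi\big(\Sigma_b(x)/\lambda_b\big),
\]
where $\Sigma_b(x)=x_t$ if $b=\{t\}$, and
$\Sigma_b(x)=\Psi_{b'}(x)+\Psi_{b''}(x)$ if $b$ has halves $b',b''$. The
\emph{clipped sum} of $x$ is $\Psi(x)=\Psi_I(x)$.
\end{definition}

Without clipping, $\Psi(x)$ would equal $\sum_tx_t$. Each $\Psi_b$ is odd, and
\begin{equation}\label{eq:grad}
w^N_t(x):=\frac{\partial\Psi_{b_N(t)}}{\partial x_t}(x)
=\prod_{b\ni t,\ |b|\le N}\psi'\big(\Sigma_b(x)/\lambda_b\big)\in(0,1].
\end{equation}
We write $w_t=w_t^T$. Thus $\Psi_b$ and $\Sigma_b$ are non-decreasing in each
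coordinate and $1$-Lipschitz for $\|\cdot\|_b$. Since
$\sum_{b\ni t}\lambda_b^{-1}\le C/\Lambda$, we also have
\begin{equation}\label{eq:gradlip}
|w_t^N(x)-w_t^N(y)|\le C\|x-y\|_{b_N(t)}/\Lambda .
\end{equation}

For a trial value $\theta$ of the memory parameter, set
\[
U_t(\theta)=(1-B^{2T})^M(1-B)^{\theta-K}\big(Y_t\one(t\ge1)\big),\qquad t\le n .
\]
Let $P=2(M+1)T$, $t_i=\lceil n/2\rceil+2iP$ and $I_i=(t_i-T,t_i]\cap\Z$. Let
$m\asymp n/T$ be the largest $i$ with $t_i\le n$. Define
\begin{equation}\label{eq:S}
W_i(\theta)=\sum_{t\in I_i-P}U_t(\theta),\quad
R_i(\theta,\Lambda)=\Psi\big((U_t(\theta))_{t\in I_i}\big),\quad
S(\theta,\Lambda)=\sum_{i=1}^mW_i(\theta)R_i(\theta,\Lambda).
\end{equation}
Here $W_i(\theta)$ is an unnormalized wavelet coefficient of $(1-B)^\theta X$ at
scale $T$, for a piecewise constant wavelet with $M$ vanishing moments.
The variable $R_i$ is the clipped version of the next coefficient. We will
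estimate $d$ by an approximate zero of $S$.

\section{Asymptotic behavior of the clipped coefficients of a linear process}
\label{sec:asym}

In this section $T$ is deterministic and $n^{c_0}\le T\le Cn^{1-\epsilon}$ for
some $c_0>0$. The letters $C,c$ denote positive constants which do not depend
on $n$ or on $(d,G)\in\mathcal P$, and inequalities are meant for large $n$. We
use $\|\cdot\|_2$ for the norms of both $L^2(\Prob)$ and $\ell^2$. We often use
the Efron--Stein inequality~\cite{Steele}: the variance of a function of
independent variables is at most half the sum of the mean squared changes
caused by resampling one variable.

The first lemma bounds the influence of a single innovation.

\begin{lemma}\label{lem:influence}
If $|x_t-y_t|\le u(1+t-s)^{-1-\beta}\one(t\ge s)$ for some $s\in\Z$ and all
$t$, then $|\Psi_b(x)-\Psi_b(y)|\le C\Lambda(u/\Lambda)^{q/2}$ for every block
$b$.
\end{lemma}

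\begin{proof}
By homogeneity take $\Lambda=1$. For $u\le1$ use the Lipschitz bound.
Otherwise let $N$ be the power of two with $N\le u^{1/(\gamma+\beta)}<2N$. If
$|b|\le N$, the difference is at most $4N^\gamma$. If $|b|>N$, it is at most the
sum of the differences over the sub-blocks of length $N$. At most two of these
meet $[s,s+N)$, and each contributes at most $4N^\gamma$. By the Lipschitz
bound the others contribute at most $CuN^{-\beta}$ in total. Both $N^\gamma$
and $uN^{-\beta}$ are $O(u^{q/2})$.
\end{proof}

Call a random vector $V\in\R^I$ \emph{regular} if
$V_t=\sum_{k\ge0}(g'_k+\varrho_k)\eta_{t-k}$, where the $\eta_s$ are independent
and symmetric, all but finitely many of them vanish, and
\begin{equation}\label{eq:regular}
|g_k'|\le L(1+k)^{-1-\beta},\qquad \E|\eta_s|^q\le C\Lambda^q,\qquad
\E(\|\varrho\|_1\eta_s)^2\le C\Lambda^2 .
\end{equation}

\begin{lemma}\label{lem:regular}
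Let $V$ be regular, let $t\in I$ and let $N\le T$ be a power of two.
\begin{enumerate}[(a)]
\item For every block, $\E\Psi_b(V)=0$ and $\E\Psi_b(V)^2\le C\Lambda^2|b|$.
\item For any random vector $y$, we have $w_t(V+uy)=w_t^N(V+uy)$ for all
$u\in[0,1]$, outside an event of probability at most
\[
CN^{1-2\gamma}+\Prob\big(\|y\|_b>\lambda_b/2\text{ for some }b\ni t
\text{ with }|b|>N\big).
\]
\item If $y$ is deterministic and $\|y\|_b\le\lambda_b/2$ for all $b$, then
$\E w_t^N(V+y)\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\Lambda=1$. The mean vanishes by symmetry. Resampling $\eta_s$ adds
$x(g'+\varrho)_{\cdot-s}$ to $V$, where $x$ is the difference of two copies of
$\eta_s$. The filter $\varrho$ contributes at most $C|b|$ to the Efron--Stein
bound, because $\sum_s(\sum_{t\in b}|\varrho_{t-s}|)^2\le|b|\,\|\varrho\|_1^2$.
Now consider $g'$. By Lemma~\ref{lem:influence}, the indices $s$ within
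distance $|b|$ of $b$ contribute at most $C|b|$. For $s$ at distance $k>|b|$,
the squared change is at most
\[
C\min\big(|b|^\gamma,|x|\,|b|k^{-1-\beta}\big)^2
\le C|b|^{\gamma(2-q)}\big(|x|\,|b|k^{-1-\beta}\big)^q .
\]
The expectations sum over $k>|b|$ to at most
$C|b|^{1+2\gamma-q(\gamma+\beta)}=C|b|$. This proves (a).

It follows that $\E(\Sigma_b(V)/\lambda_b)^2\le C|b|^{1-2\gamma}$ for $|b|\ge2$.
The factor of $b$ in~\eqref{eq:grad} equals one along the segment $V+uy$ if
$|\Sigma_b(V)|$ and $\|y\|_b$ are both at most $\lambda_b/2$. Chebyshev's
inequality gives (b).

For (c), use $-\log\psi'(z+\frac12)\le C\min(z^2,z^{q\wedge1})$ for $z\ge0$,
and note that $\E|V_t|^{q\wedge1}\le C$. We get
$-\E\log w_t^N(V+y)\le C+C\sum_{b\ni t}|b|^{1-2\gamma}\le C$, and conclude by
Jensen's inequality.
\end{proof}

We next truncate the innovations. Fix $A\ge1$ and put
\[
\bar\xi_s=\xi_s\one(|\xi_s|\le Aa_n),\qquad \zeta_s=\bar\xi_s-\E\bar\xi_s,\qquad
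v=a_n^2/n,\qquad \omega=\sqrt{Tv}.
\]
Then $\E\bar\xi_s^2\asymp v$ and $m\omega^2\asymp a_n^2$. Let $\Omega_n$ be the
event on which $\xi_s=\bar\xi_s$ for $|s|\le n$ and
\begin{equation}\label{eq:past}
\sum_{s<-n}|s|^{-1-\beta}|\xi_s-\bar\xi_s|+\sum_{s\le0}(n-s)^{-2\beta-3}|Y_s|
\le a_nn^{-1-\beta}\log n .
\end{equation}
Take $p<\min(\alpha,1)$ with $p(1+\beta)>1$. By subadditivity
and~\eqref{eq:karamata}, the $p$-th moment of the left-hand side
of~\eqref{eq:past} is $O((a_nn^{-1-\beta})^p)$. Hence
$\limsup_n\Prob(\Omega_n^c)\le4A^{-\alpha}/\alpha$. As $A$ is arbitrary, it is
enough to prove statements in probability on $\Omega_n$, with constants
depending on $A$.

\begin{lemma}\label{lem:diag}
Let $y_1,\dots,y_n$ be real numbers with $|y_s|\le C$ and $|\sum_sy_s|\ge cn$.
Then
\[
\lim_{\tau\to0}\limsup_{n\to\infty}
\Prob\Big(\Omega_n,\ \Big|\sum_sy_s\zeta_s^2\Big|\le\tau a_n^2\Big)=0 .
\]
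\end{lemma}

\begin{proof}
Let $\alpha=2$. Slow variation of $\mu_2$ gives $\E\bar\xi_0^4=o(a_n^2v)$, so
the sum has variance $o(a_n^4)$. Also $\E\zeta_0^2\ge cv$, because $\xi_0$ is
integrable and non-degenerate. The mean of the sum therefore has modulus at
least $ca_n^2$.

Let $\alpha<2$. On $\Omega_n$ the sum equals $\sum_sZ_s$, where
$Z_s=y_s(\xi_s-\E\bar\xi_0)^2$ and $\E\bar\xi_0=o(a_n)$. Let $\mathcal Q(Z)$ be
the largest probability that $Z$ falls in an interval of length $2\tau a_n^2$.
The Kolmogorov--Rogozin inequality \cite[Chapter 2]{Petrov} states that
$\mathcal Q(\sum_sZ_s)\le C(\sum_s(1-\mathcal Q(Z_s)))^{-1/2}$. At least $cn$
indices have $|y_s|\ge c$. For these, $\Prob(|Z_s|\le\tau a_n^2)\to1$ and
$\Prob(|Z_s|>3\tau a_n^2)\ge c\tau^{-\alpha/2}/n$, so that
$1-\mathcal Q(Z_s)\ge c\tau^{-\alpha/2}/n$. The upper limit is thus at most
$C\tau^{\alpha/4}$.
\end{proof}

With $c_j=(-1)^j\binom Mj$, define
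\[
\eta_s=\sum_{j=0}^Mc_j\bar\xi_{s-2jT}=\sum_{j=0}^Mc_j\zeta_{s-2jT}.
\]
Any $2T$ consecutive $\eta_s$ are i.i.d. They are also \emph{symmetric}, since
$c_{M-j}=-c_j$ for odd $M$. For every $f\in\ell^2$,
\begin{equation}\label{eq:l2}
\Big\|\sum_sf_s\eta_s\Big\|_2\le C\sqrt v\,\|f\|_2 .
\end{equation}
We call a deterministic pair $(\delta,\Lambda)$, depending on $n$,
\emph{admissible} if
\begin{equation}\label{eq:adm}
\Lambda\ge1,\qquad|\delta|\le C\log^{-3}n,\qquad
(|\delta|+T^{-\beta})\,a_n\le C\Lambda\sqrt T\log^2n .
\end{equation}
The bounds below are uniform over such pairs. Let $h_k$ be the coefficients of
$(1-z)^\delta G(z)$ and set
\[
\bar U_t=\sum_{k\ge0}h_k\eta_{t-k},\qquad
V_t=\sum_{0\le k<T}h_k\eta_{t-k},\qquad
e_t=\sum_{k\ge T}\frac{\eta_{t-k}}k .
\]
To pass from $U_t(d+\delta)$ to $\bar U_t$, one restores the $Y_s$ with $s\le0$
and then replaces $\xi$ by $\bar\xi$. By~\eqref{eq:past} and
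Lemma~\ref{lem:filters}(c) in the appendix, on $\Omega_n$,
\begin{equation}\label{eq:UUbar}
|U_t(d+\delta)-\bar U_t|\le Ca_nn^{-1-\beta}\log n\le T^{-\beta}\omega/T,
\qquad n/2<t\le n .
\end{equation}
By~\eqref{eq:l2} and Lemma~\ref{lem:filters}(b),
\begin{equation}\label{eq:UbarV}
\|e_t\|_2\le C\omega/T,\qquad
\|\bar U_t-V_t+\delta\bar g\,e_t\|_2
\le C(T^{-\beta}+|\delta|\log^{-2}n)\,\omega/T .
\end{equation}

The vector $(V_t)_{t\in I_i}$ is regular, with $g'_k=g_k\one(k<T)$ and
$\varrho_k=(h_k-g_k)\one(k<T)$. Indeed, Lemma~\ref{lem:filters}(a)
and~\eqref{eq:adm} give
\begin{equation}\label{eq:rho}
\|\varrho\|_1\le C\log^{-2}n,\qquad
\sqrt v\,\|\varrho\|_1\le C\Lambda\sqrt{T/n}\,\log^3n\le n^{-c}\Lambda .
\end{equation}
The bound on $\E|\eta_s|^q$ is clear if $q<\alpha$. If $q\ge\alpha$, then
$\E|\eta_s|^q\le a_n^qn^{-1+o(1)}$, while~\eqref{eq:adm} and~\eqref{eq:tuning}
give $(a_n/\Lambda)^q\le n^{1-c}$.

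We approximate the quantities in~\eqref{eq:S} by means of
\begin{gather*}
\bar W_i(\delta)=\sum_{t\in I_i-P}\bar U_t,\qquad
W_i^0=\sum_{t\in I_i-P}\eta_t,\qquad
R_i^0(\delta)=\Psi\big((V_t)_{t\in I_i}\big),\\
E_i=\sum_{t\in I_i}e_t,\qquad Q=\sum_{i=1}^mW_i^0E_i .
\end{gather*}
Let $\F_i=\sigma(\xi_s,\ s\le t_i-P)$, and let $\E_i$ be the conditional
expectation given $\F_i$. Then $\bar W_i(\delta)$ is $\F_i$-measurable. The
variable $W_i^0$ depends only on the innovations in $(t_{i-1},t_i-P]$, and
$(V_t)_{t\in I_i}$ only on those in $(t_i-P,t_i]$. Shifting an interval by $k$
changes the sum of the $\eta_t$ over it by at most $C\sqrt{kv}$ in $L^2$. As
$\sum_{k<T}|g_k|\sqrt{k/T}\le n^{-c}$, Relations~\eqref{eq:UbarV}
and~\eqref{eq:rho} yield
\begin{equation}\label{eq:W}
\|W_i^0\|_2+\|E_i\|_2\le C\omega,\qquad
\|\bar W_i(\delta)-\bar gW_i^0\|_2\le C\omega\log^{-2}n .
\end{equation}
Moreover
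\begin{equation}\label{eq:R0}
\E R_i^0(\delta)=0,\qquad\|R_i^0(\delta)\|_2\le C\min(\Lambda\sqrt T,\omega).
\end{equation}
The first bound comes from Lemma~\ref{lem:regular}(a). The second comes from
the Efron--Stein inequality and the Lipschitz property of $\Psi$.

\begin{lemma}\label{lem:Q}
On $\Omega_n$, the variables $|Q|/a_n^2$ and $\sum_i(W_i^0)^2/a_n^2$ are bounded
away from zero and infinity in probability.
\end{lemma}

\begin{proof}
The upper bounds follow from~\eqref{eq:W}. Since
$Q^2\le\sum_i(W_i^0)^2\sum_iE_i^2$, it remains to bound $|Q|$ from below. Write
$W_i^0=\sum_s\phi_{i,s}\zeta_s$ and $E_i=\sum_s\chi_{i,s}\zeta_s$. The $\phi_i$
have disjoint supports in $[1,n]$, and
$\|\phi_i\|_2+\|\chi_i\|_2\le C\sqrt T$. The matrix $\sum_i\phi_i\otimes\chi_i$
thus has Hilbert--Schmidt norm at most $CT\sqrt m$. Hence the off-diagonal part
of the quadratic form $Q$ has $L^2$ norm at most $CvT\sqrt m=o(a_n^2)$.

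The diagonal coefficients $\phi_{i,s}\chi_{i,s}$ are bounded. For $t\in I_i$
and $t'\in I_i-P$ we have $T<t-t'-2MT<3T$. Using
$1/x=\int_0^\infty e^{-xy}dy$, we get
\begin{align*}
\sum_s\phi_{i,s}\chi_{i,s}
&=\sum_{t,t'}\sum_{j,j'}\frac{c_jc_{j'}}{t-t'-2jT+2j'T}\\
&=-\sum_{t,t'}\int_0^\infty e^{-(t-t'-2MT)y}(1-e^{-2Ty})^{2M}\,dy\le-cT .
\end{align*}
Lemma~\ref{lem:diag} now applies to the diagonal part.
\end{proof}

We can now linearize the estimating function.

\begin{theorem}\label{thm:expansion}
Let $(\delta,\Lambda)$ be admissible. There are an event
$\Omega_n'\subset\Omega_n$ with $\Prob(\Omega_n\setminus\Omega_n')\to0$, not
depending on $(\delta,\Lambda)$, and a number $\kappa\in[c,1]$, not depending on
$\delta$, such that
\begin{equation}\label{eq:expansion}
\E\Big[\one_{\Omega_n'}\Big|S(d+\delta,\Lambda)-\sum_i\bar W_i(\delta)R_i^0(\delta)
+\kappa\bar g^2Q\,\delta\Big|\Big]
\le Ca_n^2\big(T^{-\beta}+|\delta|\log^{-2}n\big).
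\end{equation}
Moreover $\|\sum_i\bar W_i(\delta)R_i^0(\delta)\|_2\le Ca_n\Lambda\sqrt T$.
\end{theorem}

\begin{proof}
The terms $\bar W_iR_i^0$ are martingale differences, because $R_i^0$ is
centered and independent of $\F_i$. The last claim therefore follows
from~\eqref{eq:W} and~\eqref{eq:R0}.

Put $\nu_i^2=\max_{t\in I_i}\E_ie_t^2$. The conditional variance of $e_t$ is at
most $Cv/T$. For $t\in I_i$,
\[
\E_ie_t=\sum_{s\le t_i-P}\zeta_s\sum_j\frac{c_j}{t-2jT-s},
\]
where all denominators exceed $T$. The increments of $\E_ie_t$ in $t$ thus have
$L^2$ norm at most $C\sqrt v\,T^{-3/2}$. Summing them gives
$\|\nu_i\|_2\le C\omega/T$. Define
\[
\Omega_n'=\Omega_n\cap\{\max_i\nu_i\le a_nT^{-1}\log n\}.
\]
By Chebyshev's inequality, $\Prob(\Omega_n\setminus\Omega_n')\le C\log^{-2}n$.

Fix $i$, restrict all vectors to $I_i$ and put $y=-\delta\bar g\,e$. We claim that
\begin{equation}\label{eq:response}
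\E\Big[\one_{\Omega_n'}|\bar W_i|\,
\Big|\Psi(V+y)-\Psi(V)-\kappa\sum_ty_t\Big|\Big]\le n^{-c}|\delta|\omega^2 .
\end{equation}
We have $\Psi(V+y)-\Psi(V)=\sum_t\bar w_ty_t$, where
$\bar w_t=\int_0^1w_t(V+uy)\,du$. Let
$\tilde V_t=\sum_{0\le k<\sqrt T}g_k\eta_{t-k}$, and let
$\tilde w_t=w_t^N(\tilde V)$ for a power of two $N\le\sqrt T$ chosen below.
By~\eqref{eq:regular} and~\eqref{eq:rho},
\[
\E\min\big(1,|V_t-\tilde V_t|/\Lambda\big)
\le C\sum_{k\ge\sqrt T}|g_k|^{q\wedge1}+Cn^{-c}\le n^{-c_1}
\]
for some $c_1>0$. On the $\F_i$-measurable event
$\{\nu_i\le a_nT^{-1}\log n\}$, Condition~\eqref{eq:adm} gives
$\E_iy_t^2\le C\Lambda^2T^{-1}\log^6n$, and hence
\[
\sum_{b\ni t}\E_i(\|y\|_b/\lambda_b)^2\le CT^{1-2\gamma}\log^6n .
\]
We apply Lemma~\ref{lem:regular}(b) conditionally on $\F_i$, and
then~\eqref{eq:gradlip}. On the same event this gives
\[
\E_i|\bar w_t-\tilde w_t|\le C\big(N^{1-2\gamma}+T^{1-2\gamma}\log^6n
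+NT^{-1/2}\log^3n+Nn^{-c_1}\big).
\]
Choose $N\asymp n^{c_2}$ with $c_2>0$ so small that the right-hand side is at
most $n^{-c}$. Since $|\bar w_t-\tilde w_t|\le1$, the Cauchy--Schwarz inequality
yields, still on this event,
\begin{equation}\label{eq:resp1}
\E_i\Big|\sum_t(\bar w_t-\tilde w_t)y_t\Big|\le n^{-c}T|\delta|\nu_i .
\end{equation}

The $\tilde w_t$ are independent of $\F_i$ and $2\sqrt T$-dependent, and
$\E\tilde w_t$ has period $N$. Let $\kappa$ be the average of $\E\tilde w_t$ over
a period. It depends neither on $i$ nor on $\delta$, and $\kappa\ge c$ by
Lemma~\ref{lem:regular}(c). Split $I_i$ into blocks $b$ of a common length
$N'\asymp T^{3/4}$, and let $t(b)$ be the first point of $b$. Then
$\|\sum_{t\in b}(\tilde w_t-\kappa)\|_2\le CN'T^{-1/8}$, so that
\begin{equation}\label{eq:resp2}
\E_i\Big|\sum_by_{t(b)}\sum_{t\in b}(\tilde w_t-\kappa)\Big|
\le CT^{7/8}|\delta|\nu_i .
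\end{equation}
By~\eqref{eq:l2}, $\|e_t-e_{t(b)}\|_2\le C\sqrt{vN'}/T$ for $t\in b$, so that
\begin{equation}\label{eq:resp3}
\Big\|\sum_b\sum_{t\in b}|y_t-y_{t(b)}|\Big\|_2\le CT^{-1/8}|\delta|\omega .
\end{equation}
Since $\bar W_i$ is $\F_i$-measurable and $\|\bar W_i\|_2+T\|\nu_i\|_2\le C\omega$,
Relations~\eqref{eq:resp1}--\eqref{eq:resp3} imply~\eqref{eq:response}.

To finish, put $\varepsilon_n=T^{-\beta}+|\delta|\log^{-2}n$.
By~\eqref{eq:UUbar}, \eqref{eq:UbarV} and the Lipschitz property,
\begin{equation}\label{eq:WR}
\big\|\one_{\Omega_n}(W_i(d+\delta)-\bar W_i)\big\|_2
+\big\|\one_{\Omega_n}(R_i(d+\delta,\Lambda)-\Psi(V+y))\big\|_2
\le C\varepsilon_n\omega .
\end{equation}
Also $\|\Psi(V+y)\|_2\le C\omega$ by~\eqref{eq:R0}. We now replace $W_iR_i$
successively by
\[
\bar W_i\Psi(V+y),\qquad
\bar W_iR_i^0-\kappa\delta\bar g\,\bar W_iE_i,\qquad
\bar W_iR_i^0-\kappa\delta\bar g^2W_i^0E_i .
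\]
By~\eqref{eq:WR}, \eqref{eq:response} and~\eqref{eq:W} respectively, each
replacement costs at most $C\varepsilon_n\omega^2$ in $L^1(\Omega_n')$. Summing
over $i$ gives~\eqref{eq:expansion}.
\end{proof}

The clipped coefficients are asymptotically Gaussian, whether or not the
variance is finite.

\begin{theorem}\label{thm:pyramid}
Let $G$ be fixed, $q<\alpha$ and $\Lambda=1$. There is a $\sigma\ge0$ such that
$T^{-1/2}R_1^0(0)\cl\mathcal N(0,\sigma^2)$, with convergence of second moments.
If $(\delta,1)$ is admissible, then $\|R_1^0(\delta)-R_1^0(0)\|_2=o(\sqrt T)$.
If $\beta\ge1/2$ or Assumption~\ref{A:fisher} holds, then $\sigma>0$.
\end{theorem}

\begin{proof}
Translate so that $I=\{1,\dots,T\}$. Let $\delta=0$ or let $(\delta,1)$ be
admissible; in both cases $V$ is regular and~\eqref{eq:rho} holds. For a fixed
power of two $N$, put
\[
V_t^N=\sum_{s\in b_N(t),\,s\le t}g_{t-s}\eta_s,\qquad
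F=\Psi(V)-\sum_{|b|=N}\Psi_b(V^N).
\]
The vector $V^N$ is regular and $F$ is centered. We claim that
\begin{equation}\label{eq:blockapprox}
\lim_{N\to\infty}\limsup_{n\to\infty}T^{-1}\E F^2=0 .
\end{equation}
Let $s$ be uniform on $(-T,T]\cap\Z$ and independent of the innovations, and
replace $\eta_s$ by an independent copy $\eta_s+x$. By the Efron--Stein
inequality, it suffices to show that the change in $F$ tends to zero in $L^2$ in
the iterated limit. Put $g^s_t=g_{t-s}\one(0\le t-s<T)$, and
$b_N(s)=\emptyset$ for $s\le0$. Up to a term bounded by $|x|\,\|\varrho\|_1$,
which is negligible by~\eqref{eq:rho}, the change equals
\[
x\sum_{0\le k<T}g_k\int_0^1\Big[\one_I(s+k)\,w_{s+k}(V+uxg^s)
-\one_{b_N(s)}(s+k)\,w^N_{s+k}(V^N+uxg^s)\Big]du .
\]
By Lemma~\ref{lem:influence} its square is at most $C|x|^q$, which is uniformly
integrable because $q<\alpha$. Since $x$ is tight and $g\in\ell^1$, it is enough
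to show that the integral tends to zero in probability for each fixed $k$.

Let $N_0\le N$ be a power of two. By Lemma~\ref{lem:regular}(b), outside an
event of probability at most
$C(k/N+N_0^{1-2\gamma})+2\Prob(C|x|>N_0^\gamma)$, the two indicators agree and
both gradients may be replaced by $w^{N_0}_{s+k}$. By~\eqref{eq:gradlip} the
integral is then zero or at most $C\|V-V^N\|_{b_{N_0}(s+k)}$ in modulus. This
tends to zero in probability as $n\to\infty$ and then $N\to\infty$, because the
distance from $s$ to the left end of $b_N(s)$ tends to infinity in probability.
Letting $N_0\to\infty$ proves~\eqref{eq:blockapprox}.

As $V^N$ does not depend on $\delta$, the second assertion follows. The
$\Psi_b(V^N)$ with $|b|=N$ are i.i.d., bounded and centered. Their law converges
to that of $\Phi_N=\Psi_{\{1,\dots,N\}}(V^N)$ computed from the untruncated
innovations. Their sum, divided by $\sqrt T$, thus converges to
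$\mathcal N(0,\sigma_N^2)$ with second moments, where $\sigma_N^2=\E\Phi_N^2/N$.
By~\eqref{eq:blockapprox}, $\sigma_N$ is a Cauchy sequence, and the first
assertion holds with $\sigma=\lim\sigma_N$.

For the rest of the proof $\eta$ is untruncated and $I=\{1,\dots,N\}$. Under
Assumption~\ref{A:fisher}, the Fisher information of $\eta_s$ is at most
$\mathcal I$. Integration by parts and the Cauchy--Schwarz inequality give
\[
N\sigma_N\sqrt{\mathcal I}\ge\Big|\sum_s\E\frac{\partial\Phi_N}{\partial\eta_s}\Big|
=\Big|\sum_{t=1}^N\E w_t(V^N)\sum_{k<t}g_k\Big|\ge cN-o(N),
\]
by Lemma~\ref{lem:regular}(c). Hence $\sigma>0$.

Now let $\beta\ge1/2$. Choose $z$ in the support of $\eta_s$ with $z\bar g>0$.
For a block $b$ of length $N_0$, let $H_b$ be the function of $(\eta_s)_{s\in b}$
obtained by integrating out the other variables in $\Phi_N$. Let $V'$ be $V^N$
with $(\eta_s)_{s\in b}$ set to zero. We have
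\[
\|g*\one_b-\bar g\one_b\|_1\le2\sum_k|g_k|\min(k,N_0)\le C\sqrt{N_0}.
\]
For large $N_0$, monotonicity and Lemma~\ref{lem:regular}(a) and (c) give
\[
H_b(z,\dots,z)\ge\E\Psi\big(V'+\tfrac12N_0^{\gamma-1}\one_b\big)-C\sqrt{N_0}
\ge cN_0^\gamma-C\sqrt{N_0}.
\]
Fix $N_0$ such that this exceeds one. The $H_b$ are uniformly Lipschitz, so
$\E H_b^2\ge c>0$ uniformly in $N$ and $b$. They are projections of $\Phi_N$ on
mutually orthogonal subspaces, whence $\sigma_N^2\ge c/N_0$.
\end{proof}

\section{The clipped wavelet estimation of the memory parameter}\label{sec:est}

We start from a rough estimate, obtained by log-regression of an undecimated
scalogram on two scales. Set
\[
\hat s_N^2=\sum_{n/4<t\le n/2}\big[(1+B+\dots+B^{N-1})^MY_t\big]^2,\qquad
d_n^{\circ}=K-M+\tfrac12+\log_2\frac{\hat s_{2N_n}}{\hat s_{N_n}},
\]
where $N_n=\lceil\exp\sqrt{\log n}\,\rceil$. Let $\lfloor x\rfloor_2$ be the
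largest integer power of two not exceeding $x$, and put
$\hat a=\lfloor\hat s_1\rfloor_2$. Statistics are given arbitrary values on the
events, of vanishing probability, where they are undefined.

\begin{lemma}\label{lem:pilot}
Uniformly over $\mathcal P$, $\log(\hat a/a_n)=O_\Prob(1)$ and
$d_n^\circ-d=o_\Prob(\log^{-3}n)$.
\end{lemma}

\begin{proof}
Let $N=n^{o(1)}$. The filtered series is $\sum_kf_k\xi_{t-k}$, where
$\sum_kf_k=0$ and $|f_k|\le n^{o(1)}(1+k)^{-1-\beta}$. On $\Omega_n$, replacing
$\xi$ by $\zeta$ changes each of its values by at most $a_n/n$,
by~\eqref{eq:past}. Let $\Xi=\sum_t\zeta_t^2$, all sums over $t$ being over
$(n/4,n/2]$. We have $\|\sum_t\zeta_{t-k}\zeta_{t-k'}\|_2\le Cv\sqrt n$ for
$k\ne k'$, and $\E|\sum_t\zeta_{t-k}^2-\Xi|\le Ckv$. Hence, on $\Omega_n$,
\[
\hat s_N^2=\|f\|_2^2\,\Xi+O_\Prob(a_n^2n^{-1/3}).
\]
By Lemma~\ref{lem:diag}, $\Xi/a_n^2$ is bounded away from zero and infinity in
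probability. Put $y=M+d-K\ge3$ and $\beta'=(\beta\wedge1)/2$. Since
$G(e^{i\lambda})=\bar g+O(|\lambda|^{\beta'})$, Parseval's formula gives
$\|f\|_2\asymp1$ for $N=1$ and, in general,
\[
\|f\|_2^2=\frac{N^{2y-1}}{2\pi}\Big(\bar g^2\int_\R|2\sin(x/2)|^{2M}|x|^{-2y}dx
+O(N^{-\beta'})\Big).
\]
Both claims follow, because $N_n^{-\beta'}=o(\log^{-3}n)$.
\end{proof}

We refine $d_n^\circ$ on finer and finer grids, lowering the clipping level as
we go. As in Le Cam's discretization device, the grids allow us to use
pointwise bounds only.

\begin{definition}
Let $l_0=\lceil3\log_2\log n\rceil$, and let $\theta_{l_0}$ be a point of
$2^{-l_0}\Z$ nearest to $d_n^\circ$. For $l>l_0$ put
\[
\Lambda_l=\max\Big\{1,\ \frac{(2^{-l}+T^{-\beta})\,\hat a}{\sqrt T\log^2n}\Big\},
\]
and let $\theta_l$ be the smallest minimizer of $|S(\theta,\Lambda_l)|$ over the
three points $\theta_{l-1}$ and $\theta_{l-1}\pm2^{-l}$. The \emph{clipped
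wavelet estimator} is $\hat d_n=\lim_{l\to\infty}\theta_l$.
\end{definition}

\begin{theorem}\label{thm:rate}
Let $T_n$ be deterministic, with $n^{c_0}\le T_n\le n^{1-\epsilon}$ for some
$c_0>0$. Let $T$ be a power of two, computed from $\{Y_t,\ 1\le t\le n/2\}$, such
that $\log(T/T_n)=O_\Prob(1)$ uniformly over $\mathcal P$. Then, uniformly over
$\mathcal P$,
\[
\hat d_n-d=O_\Prob(r_n),\qquad r_n=\sqrt{T_n}/a_n+T_n^{-\beta}.
\]
\end{theorem}

\begin{remark}
By Lemma~\ref{lem:pilot}, the choice
$T=\lfloor\min(n^{1-\epsilon},\hat a^{2/(2\beta+1)})\rfloor_2$ is allowed. It
gives both upper bounds of Theorem~\ref{thm:main}.
\end{remark}

\begin{proof}
With probability arbitrarily close to one, $(T,\hat a)$ lies in a deterministic
set of bounded cardinality whose elements satisfy $T\asymp T_n$ and
$\hat a\asymp a_n$. We may therefore treat $T$ and $\hat a$ as deterministic.

We use the following property of the search. For any $x\in\R$ and $\mu\ne0$,
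\begin{equation}\label{eq:search}
\left.\begin{array}{l}
|\theta_{l-1}-x|\le2^{1-l},\\[2pt]
|S(\theta,\Lambda_l)+\mu(\theta-x)|<|\mu|2^{-l-1}\text{ at the three points}
\end{array}\right\}\ \Longrightarrow\ |\theta_l-x|\le2^{-l}.
\end{equation}
Indeed, if one of the three points is farther than $2^{-l}$ from $x$, another is
closer by $2^{-l}$ and so has a smaller value of $|S|$.

Let $\kappa_l$ be the number $\kappa$ of Theorem~\ref{thm:expansion} for
$\Lambda=\Lambda_l$, and let $\mu_l=\kappa_l\bar g^2Q$. Say that level $l>l_0$ is
\emph{good} if
\begin{equation}\label{eq:good}
|S(\theta,\Lambda_l)+\mu_l(\theta-d)|<|\mu_l|2^{-l-2}
\quad\text{for all }\theta\in2^{-l}\Z\text{ with }|\theta-d|\le2^{2-l}.
\end{equation}
There are at most nine such points, and $(\theta-d,\Lambda_l)$ is admissible for
each of them. We have $\Lambda_l\sqrt T/a_n\le C(r_n+2^{-l}\log^{-2}n)$.
Theorem~\ref{thm:expansion} and Markov's inequality therefore give
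\[
\Prob\big(\Omega_n',\ |Q|\ge\tau a_n^2,\ l\text{ is not good}\big)
\le C\tau^{-1}(2^lr_n+\log^{-2}n).
\]
For $H\ge1$ there are $O(\log n)$ levels with $2^{-l}\ge Hr_n$. The sum of these
bounds over them is at most $C/(\tau H)+o(1)$. Choose $\tau$ small by
Lemma~\ref{lem:Q}, and then $H$ large. With probability arbitrarily close to one,
all these levels are good and, by Lemma~\ref{lem:pilot},
$|\theta_{l_0}-d|\le2^{-l_0}$. Applying~\eqref{eq:search} with $x=d$ gives
$|\theta_l-d|\le2^{-l}$ at all these levels. Since
$|\hat d_n-\theta_l|\le2^{-l}$, we get $|\hat d_n-d|\le4Hr_n$.
\end{proof}

To studentize the estimator, let $\hat r=\lfloor\sqrt T/\hat a\rfloor_2$, let
$\check d$ be a point of $\hat r\Z$ nearest to $\hat d_n$, and set
\[
\mathsf Z(\theta)=\frac{\sqrt m\,S(\theta,1)}
{\big(\sum_iW_i(\theta)^2\sum_iR_i(\theta,1)^2\big)^{1/2}},\qquad
\hat J_n=\frac{\mathsf Z(\check d)-\mathsf Z(\check d+\hat r)}{\hat r}.
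\]

\begin{theorem}\label{thm:clt}
Fix $(d,G)\in\mathcal P$, and suppose that $\beta\ge1/2$ or that
Assumption~\ref{A:fisher} holds. Let $T$ be as in Theorem~\ref{thm:rate}, with
$a_n=o(T_n^{\beta+1/2})$. Then
\[
\hat J_n(\hat d_n-d)\cl\mathcal N(0,1),
\]
and $|\hat J_n|\sqrt{T_n}/a_n$ is bounded away from zero and infinity in
probability.
\end{theorem}

\begin{remark}
Take $T=\lfloor\min(n^{1-\epsilon},(\hat a\log n)^{2/(2\beta+1)})\rfloor_2$ and
$\beta\ge1/2$. The interval $\hat d_n\pm1.96/|\hat J_n|$ then has asymptotic
level $95\%$ for every innovation law satisfying Assumption~\ref{A:tail} with
$(1-\epsilon)\alpha(2\beta+1)>2$, including skewed and discrete laws. Its length
is within a logarithmic factor of $a_n^{-2\beta/(2\beta+1)}$.
\end{remark}

\begin{proof}
First let $T\asymp T_n$ and $\hat a\asymp a_n$ be deterministic, and work on
$\Omega_n'$. The hypothesis on $a_n$ gives $r_n\asymp\sqrt T/a_n$ and
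$T^{-\beta}=o(r_n)$. With~\eqref{eq:tuning} it also gives $a_n^q\le n^{1-c}$, so
that $q<\alpha$ and Theorem~\ref{thm:pyramid} applies. Define
\[
\mathcal D_n=|\bar g|\,\sigma\Big(T\sum_i(W_i^0)^2\Big)^{1/2},\qquad
Z_n=\frac{\bar g\sum_iW_i^0R_i^0(0)}{\mathcal D_n},\qquad
J_n=\frac{\kappa\bar g^2Q}{\mathcal D_n},
\]
where $\kappa$ corresponds to $\Lambda=1$. By Lemma~\ref{lem:Q}, both
$\mathcal D_n/(a_n\sqrt T)$ and $|J_n|r_n$ are bounded away from zero and
infinity in probability.

The $R_i^0(0)$ are i.i.d.\ and independent of $(W_1^0,\dots,W_m^0)$. By
Theorem~\ref{thm:pyramid}, each $R_i^0(0)/(\sigma\sqrt T)$ can be coupled,
independently, with a standard normal variable at $L^2$ distance $o(1)$. Given
the $W_i^0$, the variable $Z_n$ is a linear combination of these, with squared
weights summing to one. The coupling errors are centered and independent, so
$Z_n$ is within $o(1)$ in $L^2$ of a standard normal variable. (If all $W_i^0$
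vanish, define $Z_n$ with equal weights.) Thus $Z_n\cl\mathcal N(0,1)$.

Let $\delta=O(r_n)$ be deterministic. Then $(\delta,1)$ is admissible.
By~\eqref{eq:W} and Theorem~\ref{thm:pyramid}, the martingale sum
$\sum_i(\bar W_i(\delta)R_i^0(\delta)-\bar gW_i^0R_i^0(0))$ has $L^2$ norm
$o(a_n\sqrt T)$. Theorem~\ref{thm:expansion} therefore gives
\begin{equation}\label{eq:local}
S(d+\delta,1)/\mathcal D_n=Z_n-J_n\delta+o_\Prob(1).
\end{equation}
By~\eqref{eq:W} and~\eqref{eq:WR},
$\sum_iW_i(d+\delta)^2=\bar g^2\sum_i(W_i^0)^2+o_\Prob(a_n^2)$. Since
$r_n\omega=o(\sqrt T)$, Relation~\eqref{eq:WR} and Theorem~\ref{thm:pyramid} give
$\|\one_{\Omega_n}(R_i(d+\delta,1)-R_i^0(0))\|_2=o(\sqrt T)$. The variables
$R_i^0(0)^2/T$ are uniformly integrable, so the law of large numbers gives
$(mT)^{-1}\sum_iR_i(d+\delta,1)^2\to\sigma^2$ in probability. Hence
\begin{equation}\label{eq:localZ}
\mathsf Z(d+\delta)=Z_n-J_n\delta+o_\Prob(1).
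\end{equation}
By Theorem~\ref{thm:rate}, with probability close to one $\check d$ lies in a
deterministic set of bounded cardinality within $O(r_n)$ of $d$.
Thus~\eqref{eq:localZ} yields $\hat J_n=J_n(1+o_\Prob(1))$.

Put $d^*=d+Z_n/J_n=d+O_\Prob(r_n)$. Choose $H$ so large that, with probability
close to one, $|d^*-d|\le Hr_n/4$ and all levels with $2^{-l}\ge Hr_n$ are good.
By Lemma~\ref{lem:pilot} we may also assume $|\theta_{l_0}-d^*|\le2^{-l_0}$. At
these levels, \eqref{eq:good} allows us to apply~\eqref{eq:search} with $x=d^*$.
For fixed $\tau>0$, the levels with $\tau r_n\le2^{-l}<Hr_n$ have $\Lambda_l=1$
and involve a bounded number of grid points, all within $O(r_n)$ of $d$. There,
\eqref{eq:local} allows us to apply~\eqref{eq:search} with $x=d^*$ and
$\mu=J_n\mathcal D_n$, with probability tending to one. So
$|\hat d_n-d^*|\le4\tau r_n$. As $\tau$ is arbitrary,
\begin{equation}\label{eq:final}
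\hat J_n(\hat d_n-d)=Z_n+o_\Prob(1).
\end{equation}

Finally let $(T,\hat a)$ be random. With probability close to one it takes one
of a bounded number of values, and~\eqref{eq:final} holds for each. The event
that it takes a given value depends on $\{\xi_s,\ s\le n/2\}$, whereas the
corresponding $Z_n$ depends on $\{\xi_s,\ s>n/2\}$. The two are independent, and
the result follows by summing over the values.
\end{proof}

\section{Lower bounds for the estimation of the memory parameter}\label{sec:lower}

We use a two-point argument, as in~\cite{GRS}. The main difficulty is the
unobserved past, which may contain very large innovations. Fix $|d|<D$ and an
integer $N\ge1$. In this section $T\to\infty$ is a real sequence,
$c_j=(-1)^j\binom Nj$, and
\[
\delta=\tau T^{-\beta},\qquad
G_1(z)=\prod_{j=1}^N\big(1-(1-j/T)z\big)^{-c_j\delta}.
\]
The coefficients of $G_1$ are dominated by those of
$(1-(1-1/T)z)^{-2^N\delta}$. For $k\ge1$ they are thus bounded by
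$C\delta k^{-1+2^N\delta}e^{-k/T}\le C\tau k^{-1-\beta}$. Also $G_1(0)=1$ and
$G_1(1)\to1$. Hence $(d+\delta,G_1)\in\mathcal P$ for small $\tau>0$ and large
$n$. Let $\Prob_0$ and $\Prob_1$ be the laws of $(Y_1,\dots,Y_n)$ under $(d,1)$
and $(d+\delta,G_1)$.

\begin{theorem}\label{thm:lower}
\begin{enumerate}[(i)]
\item Let Assumption~\ref{A:fisher} hold, $\alpha(2\beta+1)>2$,
$T=a_n^{2/(2\beta+1)}$ and $N=1$. Then
$\lim_{\tau\to0}\limsup_n\|\Prob_0-\Prob_1\|_{\rm TV}=0$.
\item Let $\xi_0$ be symmetric $\alpha$-stable, $d\notin\Z$ and
$T=n^{1+\epsilon}$. If $N$ is large enough, then
$\|\Prob_0-\Prob_1\|_{\rm TV}\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The model allows $X_{1-K}=\dots=X_0=0$, in which case the sample is a function
of $(Y_1,\dots,Y_n)$. Under one of the two laws, any estimator errs by at least
$\delta/2$ with probability at least $(1-\|\Prob_0-\Prob_1\|_{\rm TV})/2$. This
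gives the lower bounds of Theorem~\ref{thm:main}.

The proof involves $K$ only through $x=d-K$. It needs $x<1-1/\alpha$, and
$\E\xi_0=0$ if $x\ge0$. These hold here since $x\le-\beta$. Taking $K=0$ instead
shows that the bounds remain valid when $X$ is a stationary FARIMA process
observed directly.
\end{remark}

We need a standard bound on the cost of a predictable shift.

\begin{lemma}\label{lem:shift}
Let Assumption~\ref{A:fisher} hold. Let $\upsilon_t$ be a function of
$\{\xi_s,\ s<t\}$, equal to zero outside a fixed finite set of indices. For every
$u>0$, the total variation distance between the laws of the sequences $\xi$ and
$\xi+\upsilon$ is at most
$\Prob(\sum_t\upsilon_t^2>u^2)+u\sqrt{\mathcal I}/2$.
\end{lemma}

\begin{proof}
At the cost of the first term, replace $\upsilon_t$ by
$\upsilon_t\one(\sum_{s\le t}\upsilon_s^2\le u^2)$. The map
$\xi\mapsto\xi+\upsilon$ can be inverted recursively, so $\upsilon_t$ is also a
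function of the past of the shifted sequence. Given the past, the two
conditional densities at time $t$ are $p_\xi$ and $p_\xi(\cdot-\upsilon_t)$.
Their Hellinger affinity is at least $1-\mathcal I\upsilon_t^2/8$. The affinity of
the two laws is the expectation of the product of these conditional affinities,
under the law whose conditional densities are the normalized geometric means.
It is thus at least $1-\mathcal Iu^2/8$. Finally, two laws with affinity $\rho$
are at total variation distance at most $\sqrt{2(1-\rho)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $a_k^0$ and $a_k^1$ be the coefficients of $(1-z)^{-x}$ and of
$(1-z)^{-x-\delta}G_1(z)$. Put $Y^i=a^i*\xi$ and $f=a^1-a^0$, with $f_k=0$ for
$k\le0$. The generating function of $f$ is $(1-z)^{-x}F(z)$, where
\[
F=e^{\delta\Theta}-1,\qquad \Theta=-\sum_{j=1}^Nc_j\log(1+jw),\qquad
w=\frac z{T(1-z)} .
\]
These functions are analytic in the domain
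$\{|z|<2,\ z\ne1,\ |\arg(z-1)|>\pi/4\}$. If $|w|\le1/(2N)$, then
$|\Theta|\le C|w|^N$, since $\Theta$ is an $N$-th finite difference. Otherwise
$z=1+O(1/T)$ and $|\arg w|\le3\pi/4+o(1)$, so that $|\Theta|\le C\log(2+|w|)$. For
every fixed $\iota\in(0,N]$, it follows that
$|F(z)|\le C\delta|T(1-z)|^{-\iota}$ in the domain.

By the transfer theorem of Flajolet and Odlyzko \cite[Theorem 1]{FO}, a function
analytic in this domain and bounded there by $C_0|1-z|^{-y}$ has $k$-th
coefficient at most $C(y)C_0k^{y-1}$ in modulus. Let $F_k$ be the coefficients of
$F$, and let $\nabla$ be the forward difference. For $k\ge1$ and fixed $j\ge0$ we
obtain
\begin{equation}\label{eq:transfer}
|F_k|\le C\delta k^{-1}(k/T)^\iota,\qquad
|\nabla^jf_k|\le C\delta k^{x-1-j}(k/T)^\iota .
\end{equation}
Taking $\iota=1$ for $k\le T$ and $\iota=1/4$ for $k>T$ gives
$\sum_kF_k^2\le C\delta^2/T$. Now fix $p<\alpha$ and $\iota\in(0,1/2)$ such that
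$p(1-x-\iota)>1$, with $p>1$ if $\alpha>1$.

\emph{Proof of (i).} Let $\chi$ be smooth, supported in $(-1,2)$ and equal to one
on $[0,1]$. For $t\le n$ define
\[
\upsilon_t=(1-B)^x\big[\chi(t/n)(Y_t^1-Y_t^0)\big],
\]
and put $\upsilon_t=0$ for $t>n$. This shift is predictable and vanishes for
$t\le-n$. Moreover $a^0*(\xi+\upsilon)=Y^1$ on $[1,n]$. Since
$\delta a_n/\sqrt T=\tau$, Lemma~\ref{lem:shift} reduces the claim to
\begin{equation}\label{eq:shiftbound}
|\upsilon|=O_\Prob(\delta a_n/\sqrt T),
\end{equation}
uniformly in $\tau\le1$, where $|\cdot|$ is the Euclidean norm on $(-n,n]$.

Write $\upsilon=\sum_{s<n}\xi_s\Gamma_s$, where $\Gamma_s$ is the vector
$(1-B)^x[\chi(t/n)f_{t-s}]$, $-n<t\le n$. We claim that
\begin{equation}\label{eq:columns}
|\Gamma_s|\le C\delta T^{-1/2}(1+|s|/n)^{x-1+\iota}.
\end{equation}
For $u\in\ell^2(\Z)$ let $\|u\|_*=\|(1-e^{-1/n}B)^xu\|_2$. Then
\[
|\Gamma_s|\le C\|u^s\|_*,\qquad\text{where }u_t^s=e^{-t/n}\chi(t/n)f_{t-s}.
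\]
In the Fourier domain, $\|\cdot\|_*$ is the $L^2$ norm with a multiplier
comparable to $n^{-x}(1+n|\lambda|)^x$ on $[-\pi,\pi]$. Multiplication by
$e^{iyt/n}$ therefore has operator norm at most $C(1+|y|)^{|x|}$. By Fourier
inversion, multiplication by $\chi(t/n)$ has bounded operator norm. For
$s\ge-2n$ this gives
\[
\|u^s\|_*\le C\|(e^{-t/n}f_{t-s})_t\|_*=C\|(e^{-t/n}F_{t-s})_t\|_2
\le C\delta T^{-1/2}.
\]
For $s<-2n$ we use $x<1$ and~\eqref{eq:transfer}:
\[
\|u^s\|_*\le Cn^{-x}\big(\|u^s\|_2+n\|\nabla u^s\|_2\big)
\le C\delta n^{-1/2}(n/T)^\iota(|s|/n)^{x-1+\iota}.
\]
As $T\le n$ and $\iota<1/2$, this proves~\eqref{eq:columns}.

Hence $\sum_s|\Gamma_s|^{p'}\le Cn(\delta/\sqrt T)^{p'}$ for $p'\in\{p,2\}$. If
$x<0$, then $\sum_kf_k=0$ and $\sum_s\Gamma_s=0$, so a constant may be added to
all the $\xi_s$ without changing $\upsilon$. In every case we can thus write
\[
\upsilon=\sum_s\zeta_s\Gamma_s+\sum_s\zeta_s'\Gamma_s ,
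\]
where $\zeta_s$ is defined with $A=1$, and $\zeta_s'$ is $\xi_s-\bar\xi_s$,
centered if $\alpha>1$. The first sum has mean squared norm at most
$Ca_n^2\delta^2/T$. By~\eqref{eq:karamata}, the $p$-th moment of the norm of the
second is at most
\[
C\sum_s|\Gamma_s|^p\,\E|\zeta_s'|^p\le C(a_n\delta/\sqrt T)^p .
\]
Here we used subadditivity if $p\le1$, and symmetrization if $p>1$. This
proves~\eqref{eq:shiftbound}.

\emph{Proof of (ii).} Let $H=\lceil n^{1+\epsilon/2}\rceil$. For $i=0,1$ and
$1\le t\le n$ write
\begin{equation}\label{eq:newton}
Y_t^i=\sum_{-H<s\le t}a^0_{t-s}\xi_s+\sum_{j<N}\binom tj\Pi_j^i+\rho_t^i,\qquad
\Pi_j^i=\sum_{k\ge H}\nabla^ja_k^i\,\xi_{-k}.
\end{equation}
The remainder $\rho_t^i$ is a linear function of $\{\xi_s,\ s<t\}$. For $s>-H$
its coefficient is $0$ or $f_{t-s}$, which is $O(n^{-\epsilon N/2})$
by~\eqref{eq:transfer} with exponent $N$. For $s=-k\le-H$, Newton's interpolation
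formula and~\eqref{eq:transfer} bound the coefficient by
\[
Cn^Nk^{x-1+\iota-N}\le Cn^{-\epsilon N/2}k^{x-1+\iota}.
\]
The predictable shift $(1-B)^x[\rho_t^i\one(t\ge1)]$, $1\le t\le n$, thus has norm
$O_\Prob(n^{C_1-\epsilon N/2})$, where $C_1$ does not depend on $N$. Adding it to
$\xi_1,\dots,\xi_n$ adds exactly $\rho^i$ to the first sum in~\eqref{eq:newton}
and leaves $\Pi^i$ unchanged. By Lemma~\ref{lem:shift}, for large $N$, dropping
$\rho^i$ changes the law of $Y^i$ by $o(1)$ in total variation.

The first sum in~\eqref{eq:newton} is the same for $i=0,1$ and is independent of
$\Pi^i$. It remains to compare the laws of $\Pi^0$ and $\Pi^1$. Normalize so that
$\E e^{iu\xi_0}=e^{-|u|^\alpha}$. The vector $(H^{j+1-x-1/\alpha}\Pi_j^i)_{j<N}$ has
characteristic function $e^{-\Upsilon_n^i(u)}$, where
\[
\Upsilon_n^i(u)=\frac1H\sum_{k\ge H}\Big|\sum_{j<N}u_jH^{j+1-x}\nabla^ja_k^i\Big|^\alpha
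\longrightarrow
\int_1^\infty\Big|\sum_{j<N}\frac{u_j\,y^{x-1-j}}{\Gamma(x-j)}\Big|^\alpha dy .
\]
The convergence is uniform on the unit sphere. It follows from
$\nabla^ja_k^0\sim k^{x-1-j}/\Gamma(x-j)$, from~\eqref{eq:transfer} and from
$\delta\to0$. The limit does not depend on $i$. It is positive on the sphere,
because $x\notin\Z$. By homogeneity, the characteristic functions are dominated by
$e^{-c|u|^\alpha}$. The two densities thus converge pointwise to the same density,
and Scheff\'e's lemma completes the proof.
\end{proof}

\appendix
\section{Coefficients of the fractional filters}

\begin{lemma}\label{lem:filters}
Let $T$ be as in Section~\ref{sec:asym} and $|\delta|\le C\log^{-3}n$. Let $h_k$
be the coefficients of $(1-z)^\delta G(z)$. Uniformly over $\mathcal P$:
\begin{enumerate}[(a)]
\item $\sum_{k<T}|h_k-g_k|\le C|\delta|\log n$.
\item $\big(\sum_{k\ge T}(h_k+\delta\bar g/k)^2\big)^{1/2}
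\le C(T^{-\beta}+|\delta|\log^{-2}n)\,T^{-1/2}$.
\item For $-K-D-1\le y\le1$ and $k\ge n/2$, the $k$-th coefficient of
$(1-z^{2T})^M(1-z)^y$ is $O(k^{-2\beta-3})$. For $k\ge n$, the $k$-th coefficient
of $(1-z^{2T})^M(1-z)^\delta G(z)$ is $O(k^{-1-\beta})$, and the coefficients of
this function sum to zero.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\ge1$, the $k$-th coefficient of $(1-z)^\delta$ is
\[
-\frac\delta k\prod_{1\le j<k}\Big(1-\frac\delta j\Big)
=-\frac\delta k+O\big(\delta^2k^{-1+2|\delta|}\log k\big).
\]
This gives (a). By~\eqref{eq:class}, for $k\ge2$ we have
$\sum_{j<k}|g_j|/(k-j)\le C/k$ and
\[
\Big|\sum_{j<k}\frac{g_j}{k-j}-\frac{\bar g}k\Big|
\le\frac1k\sum_{j<k}\frac{j|g_j|}{k-j}+\frac1k\sum_{j\ge k}|g_j|
\le Ck^{-1-(\beta\wedge1)}\log k .
\]
Therefore
\[
|h_k+\delta\bar g/k|\le|g_k|
+C\big(|\delta|k^{-1-(\beta\wedge1)}+\delta^2k^{-1+2|\delta|}\big)\log k ,
\]
which gives (b).

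For (c), write the first function as $(1+z+\dots+z^{2T-1})^M(1-z)^{y+M}$. The
polynomial factor has degree $o(n)$, and its coefficients are non-negative with
sum $(2T)^M$. For $k\ge n/2$ we have $T\le Ck^{1-\epsilon}$, so the $k$-th
coefficient is
\[
O(T^Mk^{-1-y-M})=O(k^{K+D-\epsilon M})=O(k^{-2\beta-3}),
\]
by~\eqref{eq:tuning}. For $y=\delta$, this bound and the first display of the
proof show that the coefficients have bounded $\ell^1$ norm. Convolving with $g$
and splitting the sum at $k/2$ gives the bound $O(k^{-1-\beta})$. The coefficients
sum to zero because the function tends to zero as $z\uparrow1$.
\end{proof}

\end{document}
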